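\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\s}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Diffeomorphism types of links]
{Diffeomorphism types of links of\\ isolated singularities}
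\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The links of normal surface singularities are known as manifolds: they are
the plumbings along negative definite graphs \cite{Neu}. In higher
dimensions, the main problem is to find out which manifolds are links
\cite[Problem 1]{Kol13}. The traditional model is the link of a cone, a
circle bundle over a smooth projective variety \cite[p.26]{GM}. Kapovich and
Koll\'ar showed that this model is inadequate, since the fundamental group of
a link can be any finitely presented group \cite{KK}. Koll\'ar then proved
that the dual complex of a resolution is also arbitrary \cite{Kol13, Kol14}.
These results prescribe one invariant of the singularity, but they do not
identify the link as a manifold.

Here we construct links with a prescribed diffeomorphism type. Varieties are
over $\C$ and reduced, but they may be reducible and arbitrarily singular.

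\begin{thm}\label{nbhd.thm}
Let $Z$ be a connected projective variety of dimension $m\geq 1$, embedded as
a subpolyhedron of $\R^{2n}$ where $n\geq 3m$. Then the boundary of a smooth
regular neighborhood of $Z$ is diffeomorphic to the link of an
$n$-dimensional, normal, isolated singularity.
\end{thm}

In dimension 3, the setting of \cite{KK}, we get a statement whose hypothesis
is purely topological.

\begin{thm}\label{five.thm}
Let $M$ be the boundary of a compact, connected, orientable 6-manifold that
has only handles of index $\leq 2$. Then, for infinitely many $k$, the
connected sum $M\,\#\,k(\s^2\times\s^3)$ is diffeomorphic to the link of a
3-dimensional, normal, isolated singularity.
\end{thm}

The standard way to get a closed 5-manifold with a given fundamental group is
to embed a presentation complex into $\R^6$ and take the boundary of a
regular neighborhood. Theorem \ref{five.thm} says that this very manifold is
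a link, once a suitable number of trivial relators is added to the
presentation. Passing to $\pi_1$ gives \cite[Thm.1]{KK}.

\medskip

Both theorems come from a result on exceptional sets. For a variety $Z$ with
Zariski tangent spaces $T_zZ$, set
$$
\tau(Z):=\max_j\bigl(j+\dim\{z\in Z:\dim T_zZ=j\}\bigr),
$$
the maximum being taken over the values $j$ that occur. Thus
$\tau(Z)\geq 2\dim Z$, with equality if $Z$ has simple normal crossings.

\begin{thm}\label{exc.thm}
Let $Z$ be a connected projective variety of positive dimension, $\CF$ an
algebraic vector bundle on $Z$ and $n\geq\tau(Z)$. Then there is an
$n$-dimensional, normal, isolated singularity $(0\in X)$ with a projective
resolution $p:Y\to X$ such that
\begin{enumerate}
\item $p^{-1}(0)\cong Z$ as schemes and $Y\setminus Z\cong X\setminus\{0\}$,
\item $T_Y|_Z$ and $\CF$ are stably isomorphic as real vector bundles.
\end{enumerate}
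\end{thm}

The constructions of \cite{Kol11, KK, Kol13, Kol14} make $Z$ a divisor in a
partial resolution. The singularities that remain have to be resolved, and
they contribute to the topology of the link. We let $Z$ have large
codimension instead. Then $Y$ can be kept smooth and the link is the boundary
of a neighborhood of $Z$ itself. The first step of our construction extends
the blow-up used for divisors in \cite[Sec.3]{Kol14} to any codimension; it
can also be viewed as a degenerate form of Jouanolou's affine bundle trick.
The nodes that occur in the proof of Theorem \ref{five.thm} already appear in
\cite{Kol11, KK}, where they enter the computation of the fundamental group.

\medskip

Since we control the link in all degrees, we can address two questions of
\cite[Sec.9]{Kol13}. The first asks whether the Betti numbers of links are
arbitrary. For a link of real dimension $2n-1$ they are determined by
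$b_1,\dots,b_{n-1}$. In the case of a cone, those with odd index are even.

\begin{thm}\label{betti.thm}
Let $n\geq 2$ and let $b_1,\dots,b_{n-1}$ be nonnegative integers such that
$b_i>0$ for even $i$. Then there is an $n$-dimensional, normal, isolated
singularity whose link $L$ satisfies $b_i(L)=b_i$ for $1\leq i\leq n-1$.
\end{thm}

The second question concerns simply connected manifolds, for which the
analogy with projective varieties was left undecided in \cite{Kol13}. A
simply connected, smooth projective variety of dimension $\geq 3$ is
determined as a differentiable manifold, up to finitely many choices, by its
integral cohomology ring and Pontryagin classes \cite{DGMS, Sul}. For links
this fails.

\begin{thm}\label{amb.thm}
For every $n\geq 12$ there are infinitely many $n$-dimensional, normal,
isolated singularities whose links are simply connected, stably
parallelizable and have isomorphic integral cohomology rings, but no two of
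which are homotopy equivalent.
\end{thm}

\begin{say}[Open problems]\label{open}
Our results stop short of a classification of links.

(\ref{open}.1) For $n\geq 3$ all our links have $b_2>0$. Assume that $L$ is a
link and that the boundary of a regular neighborhood of a finite complex
$K\subset\R^{2n}$ is diffeomorphic to $L$, with $n$ much larger than
$\dim K$. Must $K$ be homotopy equivalent to a projective variety?

(\ref{open}.2) We do not determine the set of those $k$ for which the
conclusion of Theorem \ref{five.thm} holds.

(\ref{open}.3) Theorem \ref{betti.thm} does not cover sequences in which some
$b_{2i}$ is zero.
\end{say}

\section{Affine bundles and exceptional sets}\label{sec.exc}

In this section $P$ is a connected, smooth projective variety and $H$ is a
very ample line bundle on $P$. We write $\CF(d):=\CF\otimes H^d$.

\begin{defn}\label{neg.defn}
A vector bundle $V$ on $P$ is {\it negative} if $V^*(-1)$ is globally
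generated. Let $\pi:\Tot(V)\to P$ be its total space, in which we view $P$ as
the zero section. The elements of
$$
\Lambda:=H^0(P,V^*)
$$
are functions on $\Tot(V)$ and they generate the ideal sheaf of $P$. They
define a morphism $\Phi:\Tot(V)\to\Lambda^*$ with $\Phi^{-1}(0)=P$. It is
projective, since $\Tot(V)$ is closed in $P\times\Lambda^*$. Moreover $V$ is
a subbundle of a direct sum of copies of $H^{-1}$, so the Segre embedding
shows that $\Phi$ is a closed embedding over $\Lambda^*\setminus\{0\}$.
\end{defn}

\begin{say}[Contraction]\label{contr.say}
Let $V$ be negative and $Y\subset\Tot(V)$ a normal, irreducible, closed
subvariety. Assume that $Z:=Y\cap P$ is nonempty and connected, that
$Z\neq Y$ and that $Y\setminus Z$ is smooth. Let
$$
Y\stackrel{p}{\to}X:=\Spec H^0(Y,\CO_Y)\to\Lambda^*
$$
be the Stein factorization of $\Phi|_Y$. Then $X$ is normal, it has a single
point $0\in X$ over the origin and $Y\setminus Z\cong X\setminus\{0\}$. Thus
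$(0\in X)$ is a normal, isolated singularity. If the scheme $Y\cap P$ is
reduced then it equals the scheme $p^{-1}(0)$, since $\Lambda$ maps to the
maximal ideal of $0\in X$.
\end{say}

\begin{say}[The affine bundle]\label{aff.say}
Let $\sigma:V\onto V'$ be a surjection of vector bundles, with $V$ negative,
and let $s$ be a section of $V'$. Set
$$
Y(\sigma,s):=\bigl\{v\in\Tot(V):\sigma(v)=s(\pi(v))\bigr\}.
$$
This is a torsor under $\ker\sigma$ over $P$. It is therefore smooth, whatever
$s$ is, and its tangent bundle is topologically isomorphic to
$\pi^*(T_P\oplus\ker\sigma)$. On the other hand, its intersection with the
zero section is the scheme $(s=0)$.

Every closed subscheme $Z\subset P$ arises this way. Indeed, let $s$ be a
section of $V':=(H^d)^{\oplus r}$ that defines $Z$. Since $H^{d+1}$ is
globally generated, $V'$ is a quotient of a direct sum of copies of $H^{-1}$.
\end{say}

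\begin{exmp}
Let $T$ be a connected simplicial complex with vertices $0,\dots,N$ and
$Z_T\subset\p^N$ the union of the coordinate subspaces that correspond to
its simplices. By van Kampen's theorem, $\pi_1(Z_T)\cong\pi_1(T)$. Here
$Y(\sigma,s)$ is given by one equation
$$
\textstyle\prod_{j\in J}x_j=\sum_{i=0}^N x_i^{|J|+1}y_{iJ}
$$
for each set $J$ of vertices that does not span a simplex, where the $y_{iJ}$
are fiber coordinates on copies of $\CO_{\p^N}(-1)$. The functions
$x_ly_{iJ}$ contract $Z_T$. If $Z_T$ has codimension $\geq 2$, this is an
explicit isolated singularity whose link has fundamental group $\pi_1(T)$.
\end{exmp}

The first Chern class of $Y(\sigma,s)$ is usually very negative. However, a
complex bundle and its dual are isomorphic as real bundles, and this gives
enough room to prescribe the real tangent bundle. Let
$[\CF]\in\widetilde{KO}(P)$ be the stable class of the real bundle underlying
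$\CF$, and $A\subset\widetilde{KO}(P)$ the subgroup generated by the classes
of algebraic vector bundles.

\begin{lem}\label{KO.lem}
Every element of $A$ equals $[\ker\sigma]$ for some surjection
$\sigma:V\onto V'$ with $V$ negative.
\end{lem}

\begin{proof}
The classes $[\ker\sigma]$ form a submonoid $\CM\subset A$. Let $\CF$ be an
algebraic bundle, $c:=\operatorname{rank}\CF+\dim P$ and $d\gg 1$. Then
$\CF(d)^*$ is negative, and we can map it onto $0$. Also, $\CF(d+1)$ is
generated by $c$ general sections, which gives
$(H^{-1})^{\oplus c}\onto\CF(d)$. Hence
$$
[\CF(d)]\in\CM\quad\mbox{and}\quad c[H]-[\CF(d)]\in\CM\quad\mbox{for }d\gg 1.
$$
Since $H-1$ is nilpotent in the topological $K$-theory of $P$, the map
$d\mapsto[\CF(d)]$ is a polynomial function on $\Z$.

Let $\phi:A\to\R$ be a homomorphism that is nonnegative on $\CM$. Then
$0\leq\phi[\CF(d)]\leq c\,\phi[H]$ for $d\gg 1$, so the polynomial
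$\phi[\CF(d)]$ is constant. For $\CF=\CO_P$ this gives $\phi[H]=0$, and then
$\phi[\CF]=0$ for every $\CF$. Thus $\phi=0$.

Therefore the convex cone spanned by $\CM$ is the whole of the finite
dimensional space $A\otimes\R$. Given $x\in\CM$, write $-x$ as a nonnegative
rational combination of elements of $\CM$. Clearing denominators and torsion,
we get $-kx\in\CM$ for some $k\geq 1$. Then $-x=-kx+(k-1)x\in\CM$, so $\CM$ is
a group. It contains $[\CF(d)]$ for all $d\gg 1$, and by taking finite
differences we see that it contains $[\CF]$.
\end{proof}

Next we lower the dimension.

\begin{lem}\label{cut.lem}
Let $V$ be negative and $Y\subset\Tot(V)$ a smooth, closed subvariety of pure
dimension $n$ such that $Y\cap P=Z$ as schemes. If $n>\tau(Z)$ then
$Y\cap(g=0)$ is a smooth divisor for general $g\in\Lambda$.
\end{lem}

\begin{proof}
Outside $Z$ this is Bertini's theorem. Since $\Lambda$ generates the ideal of
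$Z\subset Y$, for $z\in Z$ the map $g\mapsto dg(z)$ sends $\Lambda$ onto the
annihilator of $T_zZ$ in $T^*_zY$. If $\dim T_zZ=j$ then $dg(z)=0$ is thus a
condition of codimension $n-j$ on $g$. The set of such points $z$ has
dimension $\leq\tau(Z)-j<n-j$. Hence a general $g$ has no critical point
on $Z$.
\end{proof}

\begin{prop}\label{main.prop}
Let $Z\subset P$ be a connected, closed subvariety of positive dimension,
$\CF$ an algebraic bundle on $P$ and $n\geq\tau(Z)$. Then there is a negative
bundle $V$ and a smooth, connected, closed subvariety $Y\subset\Tot(V)$ of
dimension $n$ such that $Y\cap P=Z$ as schemes and $[T_Y]=\pi^*[\CF]$.
\end{prop}

\begin{proof}
Choose $(\sigma,s)$ as in (\ref{aff.say}) with $Z=(s=0)$. Adding copies of
$H^{-1}$ to $\ker\sigma$, we may assume that $\dim Y(\sigma,s)\geq n$. By
Lemma \ref{KO.lem} there is a $\sigma'$ such that
$[\ker\sigma']=[\CF]-[T_P]-[\ker\sigma]$. Then
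$Y\bigl(\sigma\oplus\sigma',(s,0)\bigr)$ has all the required properties,
except that its dimension may be too large. Apply Lemma \ref{cut.lem}
repeatedly, keeping the connected component that contains $Z$. Each divisor
$(g=0)$ contains $Z$ and has trivial normal bundle, so neither $Y\cap P$ nor
the stable tangent bundle changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc.thm}]
Choose $Z\subset\p^N$ such that $\CF\otimes\CO_Z(1)$ is globally generated.
This embeds $Z$ into the product $P$ of $\p^N$ and a Grassmannian in such a
way that $\CF$ extends to $P$. Apply Proposition \ref{main.prop} and
(\ref{contr.say}).
\end{proof}

\section{Proof of Theorem \ref{nbhd.thm}}

\begin{say}[Thickenings]\label{thick.say}
A {\it thickening} of a finite, connected complex $K$ is a compact, smooth
manifold $W$ with $\pi_1(\partial W)\cong\pi_1(W)$, together with a simple
homotopy equivalence $K\to W$. We use the following theorem of Wall
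\cite[Prop.5.1]{Wall}.

\smallskip
(\ref{thick.say}.1) {\it Two thickenings of $K$ of the same dimension
$d\geq\max\{6,\,2\dim K+1\}$ are diffeomorphic if the pull-backs of their
tangent bundles to $K$ are stably isomorphic.}
\smallskip

If $\rho\geq 0$ is a proper, real analytic function on a manifold then, for
$0<\epsilon\ll 1$, the set $N:=(\rho\leq\epsilon)$ is a regular neighborhood
of $Z:=(\rho=0)$; see \cite{Dur} and \cite[Sec.II.3]{Shi}. In particular,
$Z\subset N$ is a simple homotopy equivalence and $\partial N$ is a
deformation retract of $N\setminus Z$. We apply this to $\rho=|\Phi|^2$ on a
resolution of a singularity $(0\in X)$ obtained as in (\ref{contr.say}). Then
$\partial N$ is diffeomorphic to $\link(X)$ by \cite{Dur}.
\end{say}

Now let $Z$ be as in Theorem \ref{nbhd.thm}. In any projective embedding its
secant variety has dimension $\leq 2m+1$, so a general projection maps $Z$
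homeomorphically onto a subvariety $Z'\subset\p^{2m+1}$. Since
$\dim\Sing Z'\leq m-1$, we have
$$
\tau(Z')\leq (m-1)+(2m+1)=3m\leq n.
$$
Apply Theorem \ref{exc.thm} to $Z'$ and the trivial bundle. The real
codimension of $Z'\subset N$ is at least 4, hence
$\pi_1(\partial N)\cong\pi_1(N)$. Thus $N$ is a stably parallelizable
thickening of $Z$. So is a smooth regular neighborhood of $Z\subset\R^{2n}$.
As $2n\geq\max\{6,4m+1\}$, they are diffeomorphic by (\ref{thick.say}.1).\qed

\section{Links of threefold singularities}

Here we prove Theorem \ref{five.thm}. Write $M=\partial W'$, where $W'$ is an
orientable, 6-dimensional thickening of a finite 2-complex $K'$, and set
$G:=\pi_1(K')$. A stable, orientable bundle on a 2-complex is determined by
$w_2$. There are two cases.
\begin{itemize}
\item[(a)] $w_2(W')$ vanishes on $\pi_2(W')$. Then it is the pull-back of a
class $w\in H^2(G,\Z/2)$.
\item[(b)] $w_2(W')$ does not vanish on $\pi_2(W')$.
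\end{itemize}

We realize a surface with fundamental group $G$ as an exceptional set in
dimension 4, and then cut once more than Lemma \ref{cut.lem} allows. The
resulting threefold has nodes. These nodes are what we use to remove the
4-cells and the 3-cells of the surface.

\begin{lem}\label{surf.lem}
There is a connected, projective, simple normal crossing surface
$S=\cup_iS_i$ with a line bundle $\CL$ such that $\pi_1(S)\cong G$, the $S_i$
are simply connected and
\begin{enumerate}
\item in case (a), $c_1(\CL)$ modulo 2 is the pull-back of $w$,
\item in case (b), $\CL$ has odd degree on a curve in some $S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Thm.1]{Kol14}, every finite simplicial complex of dimension $\leq 2$
is the dual complex of a projective, simple normal crossing surface $S'$
with rational strata. These are simply connected, so we can arrange that
$\pi_1(S')\cong G$. In case (b), blow up a smooth point of $S'$ and take the
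line bundle of the exceptional curve.

In case (a), pull $w$ back to $H^2(S',\Z/2)=H^2_{\rm et}(S',\mu_2)$. Its image
in $H^2_{\rm et}(S',\mathbb G_m)$ is torsion. By a theorem of Gabber
\cite{dJ}, every torsion class on a projective scheme is the class of a
Severi--Brauer scheme; let $S''\to S'$ be one for our class. The class
vanishes on $S''$, so by the Kummer sequence the pull-back of $w$ to $S''$ is
$c_1(\CL)$ modulo 2 for some line bundle $\CL$. The variety $S''$ is
projective, it has simple normal crossings, its components are simply
connected and $\pi_1(S'')\cong G$. By the Lefschetz theorem for local
complete intersections \cite[Sec.II.1.2]{GM}, the same holds for a general
2-dimensional linear section $S\subset S''$.
\end{proof}

\begin{say}[A nodal threefold]\label{nodes.say}
Embed $S$ into a smooth $P$ to which $\CL$ extends. The very ample bundle $H$
will be chosen later. Since $\tau(S)=4$, Proposition \ref{main.prop} gives a
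smooth fourfold $S\subset Y_4\subset\Tot(V)$ such that $w_2(Y_4)|_S$ is
$c_1(\CL)$ modulo 2. For general $g\in\Lambda$, let $Y_3$ be the connected
component of $Y_4\cap(g=0)$ that contains $S$. It is smooth outside $S$.

The conormal sheaf $\CC$ of $S\subset Y_4$ is locally free of rank 2. It is a
quotient of $V^*|_S$, so it is generated by $\Lambda$ and $\CC':=\CC(-1)$ is
globally generated. Thus the section of $\CC$ defined by $g$ has only
transversal zeros, all in the smooth locus of $S$. Their number on $S_i$ is
$$
c_2(\CC|_{S_i})=\bigl(c_2(\CC')+c_1(\CC')H+H^2\bigr)\cdot S_i
\geq (H^2\cdot S_i)>0.
\eqno{(\ref{nodes.say}.1)}
$$
These zeros are the singular points of $Y_3$ on the smooth locus of $S$. At
each of them there are local analytic coordinates on $Y_4$ such that
$$
S=(x=t=0)\quad\mbox{and}\quad g=xy+tu. \eqno{\rm(I)}
$$

At a singular point of $S$ we can write $S=(f=t=0)$, where $f=xy$ or $f=xyz$,
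and $g=af+bt$. Then $Y_3$ is singular there iff $b=0$. Let $C$ be a double
curve, that is, an irreducible component of some $S_i\cap S_j$. The image of
$\CC|_C\to\Omega_{Y_4}|_C$ is a line bundle with local generator $dt$, and
$b\,dt$ is the section defined by $g$. This line bundle has positive degree
and is generated by $\Lambda$. Hence $b|_C$ has at least one zero, and its
zeros are simple and different from the triple points. At such a zero
$a\neq 0$, because the section of $\CC$ does not vanish on $C$. Replacing $x$
by $ax$ and setting $u:=b$, we get coordinates such that
$$
S=(xy=t=0)\quad\mbox{and}\quad g=xy+tu. \eqno{\rm(II)}
$$

Thus $Y_3$ has only nodes. There is a node of type I on every $S_i$ and a node
of type II on every double curve. By (\ref{contr.say}), contracting
$S\subset Y_3$ gives a normal, isolated threefold singularity. Let $L$ be its
link.
\end{say}

\begin{say}[Small resolution]\label{small.say}
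A node has two small resolutions. Each is a neighborhood of the zero section
$F\cong\p^1$ in $\CO_{\p^1}(-1)^{\oplus 2}$. The planes of one ruling of the
node become fibers of this bundle. The planes of the other ruling get blown
up at the origin, with exceptional curve $F$. The two resolutions exchange the
roles of the rulings.

On each $S_i$ pick one node of type I and resolve it so that $S_i$ becomes a
fiber. Let $F_i$ be its exceptional curve. Resolve the other nodes of type I
so that $S_i$ gets blown up, and resolve the nodes of type II arbitrarily. We
get a complex manifold $Y\to Y_3$. The preimage of $S$ is
$E\cup\bigcup_iF_i$, where $E=\cup_iE_i$ has simple normal crossings and $E_i$
is a blow-up of $S_i$. The double curves and triple points of $E$ are the
same as those of $S$.

At a node of type II, the two branches of $S$ belong to different rulings.
Thus for every double curve $C$ we can choose a component
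$E_{i(C)}\supset C$ and an exceptional curve $F_C\subset E_{i(C)}$ such that,
on $E_{i(C)}$,
$$
(F_C\cdot C)=1\quad\mbox{and}\quad(F_C\cdot C')=0
\ \mbox{ for all other double curves }C'.
\eqno{(\ref{small.say}.1)}
$$

Let $N\subset Y$ be the regular neighborhood of $E\cup\bigcup_iF_i$ given by
(\ref{thick.say}). Its boundary is $L$. The real normal bundle of $F_i$ is
trivial, since it has rank 4 and $w_2=0$. Choose disjoint tubular
neighborhoods $F_i\times\D^4$ in the interior of $N$ that meet $E$ in
$\{q_i\}\times\D^4$. Remove their interiors to get $N^0$, and set
$$
E^0:=E\cap N^0\quad\mbox{and}\quad
W:=N^0\cup\textstyle\bigcup_i(\D^3\times\s^3).
$$
Thus $W$ is obtained from $N$ by surgery on the $F_i$, and $\partial W=L$.
Each $E_i^0:=E_i\cap N^0$ is the complement of an open 4-ball in $E_i$.
\end{say}

\begin{lem}\label{W.lem}
$W$ is a thickening of $E^0$, and $w_2(W)|_{E^0}$ is the pull-back of
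$c_1(\CL)$ modulo 2.
\end{lem}

\begin{proof}
Set $B:=E^0\cup\bigcup_i(F_i\times\s^3)\subset N^0$ and consider the
inclusions
$$
B\cup\textstyle\bigcup_i(F_i\times\D^4)\subset N\quad\mbox{and}\quad
B\cup\bigcup_i(\D^3\times\s^3)\subset W.
$$
Both arise from $B\subset N^0$ by attaching simply connected pieces along
copies of $\s^2\times\s^3$. So they induce the same map on $\pi_1$ and they
have the same relative cells. The first is a simple homotopy equivalence,
because its source collapses onto $E\cup\bigcup_iF_i$. Hence so is the
second, and its source collapses onto $E^0$.

The map
$\pi_1(L)=\pi_1\bigl(N\setminus(E\cup\bigcup_iF_i)\bigr)\to\pi_1(N)$ is onto,
and its kernel is normally generated by small loops around the $E_i$. The
loop around $E_i$ can be taken in
$(F_i\setminus\{q_i\})\times(\D^4\setminus\{0\})$, which is simply connected.
Thus $\pi_1(L)\cong\pi_1(N)\cong\pi_1(N^0)\cong\pi_1(W)$.

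Finally, $Y_3\subset Y_4$ is a principal divisor and $Y\to Y_3$ is small, so
$K_Y$ is the pull-back of $K_{Y_4}$. The tangent bundles of $W$ and $Y$ agree
on $N^0$.
\end{proof}

\begin{lem}\label{spine.lem}
There is a finite 2-complex $K_S$ with $\pi_1(K_S)=G$, depending only on $S$,
such that $E^0$ is simple homotopy equivalent to $K_S\vee a\s^2$, compatibly
with the identifications of the fundamental groups with $G$. Here
$$
a=\textstyle\sum_ib_2(E_i)-\#\{\mbox{double curves of }S\}.
$$
\end{lem}

\begin{proof}
Start with $\amalg_iE_i^0$, attach a cylinder $C\times[0,1]$ for each double
curve and then a triangle for each triple point. The result maps onto $E^0$
with simplices as fibers, hence by a simple homotopy equivalence.

Fix a cell structure on each double curve $C$ that has a single 2-cell and
contains the triple points among its vertices. Let $K_S$ be the complex
obtained by the same gluing, with each $E_i^0$ replaced by a point $v_i$ and
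each $C$ by its 1-skeleton. The maps of $K_S$, $E^0$ and $S$ to the dual
complex of $S$ are isomorphisms on $\pi_1$.

Each $E_i^0$ is simply connected and its reduced homology is the free group
$H_2(E_i,\Z)$. So it is simple homotopy equivalent to a wedge of 2-spheres
that represent any given basis. We take the basis that consists of the
classes $[C]$ with $i(C)=i$, together with a basis of
$$
\bigl\{x\in H_2(E_i,\Z):(x\cdot F_C)=0\mbox{ whenever }i(C)=i\bigr\}.
$$
By (\ref{small.say}.1) this is indeed a basis, and the remaining double
curves on $E_i$ lie in the displayed subgroup.

Replace the $E_i^0$ by these wedges and make the attaching maps cellular. We
get a complex whose 2-skeleton is $K_S$ with $b_2(E_i)$ spheres attached at
$v_i$, and which has one 3-cell for each double curve $C$. Let $s_C$ be the
sphere representing $[C]\in H_2(E_{i(C)},\Z)$, and let $K_1$ be the
2-skeleton with all the $s_C$ omitted. In the cellular chain complex of the
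universal cover, taken relative to $K_1$, the boundary of the 3-cell of $C$
is $\pm\gamma s_C$ for some $\gamma\in G$. Hence the inclusion of $K_1$ is a
simple homotopy equivalence, and $K_1$ is $K_S$ with $a$ spheres attached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five.thm}]
By Tietze's theorem, an isomorphism between the fundamental groups of two
finite, connected 2-complexes is induced by a simple homotopy equivalence
after 2-spheres are wedged to both; see \cite[Ch.I]{HMS}. Fix such an
equivalence $K_S\vee a_0\s^2\to K'\vee k_0\s^2$ inducing the identity of $G$.

By (\ref{nodes.say}.1), $b_2(E_i)\geq(H^2\cdot S_i)-1$. Thus $a$ becomes
arbitrarily large when $H$ is replaced by its powers. Take $a>a_0$ and set
$k:=k_0+a-a_0$. By Lemmas \ref{W.lem} and \ref{spine.lem}, $W$ is a thickening
of $K:=K'\vee k\s^2$. So is the boundary connected sum
$W'':=W'\,\natural\,k(\s^2\times\D^4)$, whose boundary is
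$M\,\#\,k(\s^2\times\s^3)$. Both are orientable. By (\ref{thick.say}.1), it
remains to match their classes $w_2\in H^2(K,\Z/2)$.

In case (a), both classes are the pull-back of $w$.

In case (b), both are nonzero on $\pi_2(K)$; for $W$ this holds since
$\pi_2(E_i^0)=H_2(E_i,\Z)$. Let $s_1,\dots,s_k$ be the wedge summands of $K$.
We show that any class $\omega$ that is nonzero on $\pi_2(K)$ is carried by a
simple self-equivalence of $K$ to the cochain that is 1 on $s_1$ and 0 on all
other 2-cells. First arrange that $\omega(s_1)=1$. If some $\omega(s_j)=1$,
permute the spheres. Otherwise $\omega(\xi)=1$ for some $\xi\in\pi_2(K')$, and
we use $s_1\mapsto s_1+\xi$. Next represent $\omega$ by a cellular cochain
and use $e\mapsto e+s_1$ for every other 2-cell $e$ with $\omega(e)=1$. These
maps fix the 1-skeleton and act on the 2-chains of the universal cover by
permutation or unipotent triangular matrices, so they are simple
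equivalences.

Thus $W\cong W''$ and $L\cong M\,\#\,k(\s^2\times\s^3)$.
\end{proof}

\section{Betti numbers of links}

\begin{say}[Gluing]\label{glue.say}
Let $D\subset Z_1$ be a closed subvariety and $D\to Z_2$ a finite morphism,
where $Z_1,Z_2$ are projective. By \cite{Fer}, the push-out $Z_1\cup_DZ_2$
exists as a proper variety. Topologically it is the usual push-out. Ample
line bundles on $Z_1$ and $Z_2$ with isomorphic pull-backs to $D$ glue to an
ample line bundle. (See \cite[Sec.5]{KK} for a discussion.)
\end{say}

\begin{lem}\label{betti.lem}
Let $b_1,\dots,b_{2m}$ be nonnegative integers with $b_i>0$ for even $i$.
Then there is a connected projective variety $Z$ of dimension $m$ with these
Betti numbers such that $\tau(Z)=2m$.
\end{lem}

\begin{proof}
For $m=0$ take a point. For $m\geq 1$, by induction there is a $Z'$ of
dimension $m-1$ with $\tau(Z')=2m-2$ and $b_i(Z')=b_{i+2}$ for $i\geq 1$. In a
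projective embedding, the secant variety of $Z'$ has dimension $\leq 2m-1$
and the union of its tangent spaces has dimension $\leq\tau(Z')$. Thus a
general projection embeds $Z'$ into $\p^{2m-1}$.

Let $Z''\subset\p^{2m}$ be the cone over $Z'$. Away from the vertex it is a
line bundle over $Z'$, and its tangent space at the vertex has dimension
$\leq 2m$. So $\tau(Z'')=2m$. By the Thom isomorphism, $b_1(Z'')=0$,
$b_2(Z'')=1$ and $b_i(Z'')=b_i$ for $i\geq 3$.

Finally use (\ref{glue.say}) to attach $b_2-1$ copies of $\p^1$, each at one
point, and to identify $b_1$ pairs of points. All these points are chosen to
be distinct, smooth points of $Z''$. The new singular points are isolated and
their tangent spaces have dimension $\leq 2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti.thm}]
Set $m:=\lfloor n/2\rfloor$, and $b_n:=1$ if $n$ is even. Apply Theorem
\ref{exc.thm} to the variety $Z$ of Lemma \ref{betti.lem} and write
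$L=\partial N$ as in (\ref{thick.say}). We use rational coefficients. By
duality, $H^i(N,L)\cong H_{2n-i}(Z)$, and this vanishes for $i\leq n$, except
when $i=n=2m$. In that case $H^n(N,L)\to H^n(N)$ is the intersection form on
the $m$-dimensional components of $Z$. This form is definite by the Hodge
index theorem for semismall maps \cite[Sec.2.4]{dCM}, so the map is
injective. Thus $H^i(L)\cong H^i(N)\cong H^i(Z)$ for $i\leq n-1$.
\end{proof}

\section{Simply connected links with the same cohomology ring}

For Theorem \ref{amb.thm} we need projective varieties that depend on an
integer $k$ which is not visible in their cohomology ring. We obtain them by
gluing two rational curves whose degrees grow with $k$, while the difference
of their homology classes stays fixed.

\begin{say}[The surfaces $R_k$]\label{R.say}
Fix $k\geq 2$. Take rational nodal curves of degrees $k$ and $k+1$ in $\p^2$
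that meet transversally, and blow up one node of the second to get a surface
$\FF$. Let $\ell$ be the class of a line, $e$ the exceptional curve and
$h:=2\ell-e$, which is ample. The normalizations of the two curves give maps
$f_0,f_1:\p^1\to\FF$ with classes
$$
k\ell\quad\mbox{and}\quad(k+1)\ell-2e.
$$
Both have $h$-degree $2k$. The union $D$ of their images is a nodal curve. We
choose the parametrizations such that $f_0^{-1}(\Sing D)$ and
$f_1^{-1}(\Sing D)$ are disjoint.

The two branches at a node of $D$ determine a pair of points in $\p^1$, and
these pairs are disjoint. Gluing each pair gives a nodal curve $D'$ with a
finite map $D\to D'$. Fix an isomorphism $f_0^*h\cong f_1^*h$. The gluing data
of $h|_D$ at the nodes then define an ample line bundle on $D'$ that pulls
back to $h|_D$. By (\ref{glue.say}), $\FF\cup_DD'$ is projective. As a space,
it is the quotient of $\FF$ by the relations $f_0(x)\sim f_1(x)$. Since
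$(h\cdot e)=1$, we can also attach a copy of $\p^2$ by gluing a line to $e$.
The result is a projective surface $R=R_k$ with an ample class, still denoted
by $h$.

The space
$$
(\FF\cup_e\p^2)\cup_{f_0,f_1}\bigl(\p^1\times[0,1]\bigr)
\eqno{(\ref{R.say}.1)}
$$
maps onto $R$, and the fibers are points or intervals. So it is homotopy
equivalent to $R$. The difference of the classes of $f_1$ and $f_0$ is
$\ell-2e$. Intersection with it maps $H^2(\FF,\Z)$ onto $\Z$, with kernel
$\Z h$. Therefore $\pi_1(R)=\Z$ and
$$
H^1(R,\Z)=\Z,\quad H^2(R,\Z)=\Z h,\quad H^3(R,\Z)=0,\quad H^4(R,\Z)=\Z^2.
$$
Here $H^4$ is identified with $\Z^2$ by evaluating on $\FF$ and on $\p^2$, so
that $h^2=(3,1)$. This ring does not depend on $k$.
\end{say}

For a space with a given class $h\in H^2$, we denote by $U(\ )$ the circle
bundle with Euler class $h$. By the Gysin sequence, $H^2(U(R),\Z)$ is
infinite cyclic. Let $\beta$ be a generator; its fiber integral generates
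$H^1(R,\Z)$. Also $H^4(U(R),\Z)=\Z^2/(3,1)$ is infinite cyclic, generated by
$\delta:=(1,0)$.

\begin{lem}\label{square.lem}
$\beta^2=-4k(k+1)\,\delta$.
\end{lem}

\begin{proof}
We compute with compatible collections of differential forms on the three
pieces of (\ref{R.say}.1). Let $t$ be the coordinate on $[0,1]$, so that $dt$
generates $H^1(R,\Z)$. Let $\theta$ be a connection form on the circle bundle
with fiber integral $\pm1$, such that $\eta:=d\theta$ represents $h$.

Take a closed 2-form $\xi$ on $\FF\cup_e\p^2$ whose class is $\ell$ on $\FF$
and $0$ on $\p^2$. For any extension of $\xi$ to the cylinder
$\p^1\times[0,1]$, the integral of $d\xi$ over the cylinder is $(k+1)-k=1$.
The integral of $dt\wedge\eta$ is $2k$. So we can choose the extension such
that $2k\,d\xi=dt\wedge\eta$. Then the form $2k\xi+dt\wedge\theta$ is closed
and has fiber integral $\pm dt$. Hence it represents $\pm\beta$.

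By Stokes's theorem, $\xi$ has integral $k+t$ over $\p^1\times\{t\}$. Thus
$dt\wedge\xi$ has integral $c:=k+\frac12$ over the cylinder, and
$$
dt\wedge\xi=d(c\xi+\zeta)
$$
for a 2-form $\zeta$ that vanishes on $\FF\cup_e\p^2$. Note that
$\zeta\wedge\eta=0$, since the cylinder has dimension 3. Modulo exact forms,
$$
(2k\xi+dt\wedge\theta)^2=4k^2\xi^2+4k\,d(c\xi+\zeta)\wedge\theta
\equiv 4k^2\xi^2-4kc\,\xi\wedge\eta.
$$
The last form has integral $4k^2-8kc=-4k(k+1)$ over $\FF$ and integral $0$
over $\p^2$.
\end{proof}

\begin{say}[The fourfolds $Z_k$]\label{Z.say}
We multiply $R$ by $\p^2$ and then kill the fundamental group.

Let $r:\FF\to\p^1$ be the ruling. The nonconstant maps $r\circ f_0$ and
$r\circ f_1$ agree at some $x\in\p^1$, and $f_0(x)\neq f_1(x)$ by our choice
of the parametrizations. Take the fiber of $r$ through these two points and
identify them. We get a rational curve $\Gamma$ with one node and a finite map
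$\nu:\Gamma\to R$. It is an isomorphism on $\pi_1$, and $\deg\nu^*h=1$.

Let $T\supset\Gamma$ be the projective cone over $\Gamma$ in which $\Gamma$ is
an ample Cartier divisor with normal bundle $\nu^*h$. As the Thom space of
$\nu^*h$, it is simply connected. Using (\ref{glue.say}), set
$$
Z=Z_k:=T\cup_{\Gamma}(R\times\p^2),
$$
where $\Gamma$ maps to $R\times\{\mbox{point}\}$ by $\nu$. This is a simply
connected projective variety of dimension 4. The restriction
$H^*(R\times\p^2,\Z)\to H^*(\Gamma,\Z)$ is onto, so by Mayer--Vietoris
$$
H^*(Z,\Z)=H^*(T,\Z)\times_{H^*(\Gamma,\Z)}H^*(R\times\p^2,\Z).
$$
This ring is torsion free and independent of $k$. We have
$H^2(Z,\Z)=\Z h\oplus\Z u$, where $u$ is the hyperplane class of the factor
$\p^2$. Since $(ah+bu)^3=3a^2b\,h^2u+3ab^2\,hu^2$, the only primitive classes
with zero cube are $\pm h$ and $\pm u$.

The circle bundle $U(Z)$ is glued from $U(R)\times\p^2$ and $U(T)$ along
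$U(\Gamma)$. The last two have real dimensions 5 and 3. Thus the restriction
from $U(Z)$ to $U(R)\times\p^2$ is an isomorphism on $H^8$ and is onto on
$H^4$. On $U(R)\times\p^2$ these groups are
$$
H^8=\Z\,\delta u^2\quad\mbox{and}\quad
H^4=\Z\,\delta\oplus\Z\,u^2\oplus\Z\,\beta u.
$$
For the cup product, $\delta$ and $u^2$ span a hyperbolic plane that is
orthogonal to $\beta u$. Lemma \ref{square.lem} now gives the following.

\smallskip
(\ref{Z.say}.1) {\it Modulo its radical, the cup product form on
$H^4(U(Z_k),\Z)$, with values in $H^8(U(Z_k),\Z)\cong\Z$, has determinant
$\pm4k(k+1)$.}
\end{say}

\begin{proof}[Proof of Theorem \ref{amb.thm}]
Let $N_k$ be a smooth regular neighborhood of $Z_k\subset\R^{2n}$. Since
$n\geq 12$, its boundary $L_k$ is a link by Theorem \ref{nbhd.thm}. It is
stably parallelizable. The inclusion $L_k\subset N_k$ is $(2n-9)$-connected,
so $L_k$ is simply connected.

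The cohomology of $L_k$ is torsion free and lies in degrees $\leq 8$ and
$\geq 2n-9$. The first part is a subring isomorphic to $H^*(Z_k,\Z)$. The
second part is an ideal of square zero and, by Poincar\'e duality, it is the
dual module of the first. Hence the ring $H^*(L_k,\Z)$ is independent of $k$.

Up to sign, $H^2(L_k,\Z)$ has two primitive classes with zero cube. The
unordered pair of the corresponding circle bundles is thus determined, up to
homotopy equivalence, by the homotopy type of $L_k$. One of the two is
$U(L_k)$, which has the same cohomology ring as $U(Z_k)$ in degrees $\leq 8$
and so determines $k$ by (\ref{Z.say}.1). Therefore at most two values of $k$
give the same homotopy type.
\end{proof}

\end{document}
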